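# A Polynomial Kernel for Strongly Chordal Completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Strongly Chordal Completion problem we are given a graph $G$ and an integer $k$, and must decide whether adding at most $k$ edges can make $G$ strongly chordal. Kaplan, Shamir and Tarjan [FOCS 1994] proved that this problem, Minimum Fill-In and Proper Interval Completion are all fixed parameter tractable. The last two have polynomial kernels, and the question has remained open for the first. We answer it with (i) a deterministic kernel with $\mathcal O(k^4)$ vertices for Strongly Chordal Completion, and (ii) a kernel with the same bound for Chordal Bipartite Completion, the problem of making a 0/1 matrix totally balanced by changing at most $k$ zeros to ones. Both kernels combine an implicit 3-Hitting Set instance with a new theorem on extending a completion by one vertex at no cost.

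## 1 Introduction

In a *completion problem* we are given a graph $G$ and an integer $k$, and we ask whether $G$ can be moved into a fixed graph class by adding at most $k$ edges. The best known example is Minimum Fill-In, where the target is the class of chordal graphs. These problems resemble hitting set problems, since every forbidden induced subgraph must receive an edge. However, an added edge may create new forbidden subgraphs, and this can rule out efficient preprocessing. For instance, for fixed $\ell\ge4$, completion to graphs with no induced cycle of length $\ell$ has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [3].

In 1994 Kaplan, Shamir and Tarjan [9] showed that three NP-hard completion problems are fixed parameter tractable in $k$: completion to chordal, to proper interval, and to strongly chordal graphs. For the first they also gave a polynomial kernel, which Natanzon, Shamir and Sharan [11] improved to $\mathcal O(k^2)$ vertices. Bessy and Perez [2] found a polynomial kernel for the second. Recently Sheng, Bai and Xiao [13] obtained one for the related Interval Completion problem. For the third problem, the survey of Crespelle, Drange, Fomin and Golovach [4] records an $\mathcal O^*(64^k)$ algorithm and lists the existence of a polynomial kernel as open. We know of no later progress on this question.

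A graph is *strongly chordal* if it is chordal and every even cycle of length at least six has a chord whose ends are at odd distance along the cycle. We study the following problem.

> **Strongly Chordal Completion**
> **Input:** A graph $G$ and an integer $k\ge0$.
> **Parameter:** $k$.
> **Question:** Can $G$ be made strongly chordal by adding at most $k$ edges?

In **Chordal Bipartite Completion** the input graph is bipartite, new edges must join its two sides, and the result must have no *hole*, that is, no induced cycle of length at least six. A graph is strongly chordal exactly when the bipartite graph of its closed neighbourhoods has no hole [6]. This lets us treat the two problems together.

The kernels for Minimum Fill-In rely on the following fact. If many vertices lie between the same two neighbours on chordless cycles, then the edge joining these neighbours is forced. Adding the forced edges leaves only a few vertices on chordless cycles. This approach fails here. Take a six-cycle and give two opposite vertices many twins. A solution must add one of the other two diagonals, but neither is forced, and all the twins remain on holes.

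**Our results and methods:** Our main result settles the open question.

**Theorem 1.** *There is a polynomial-time algorithm which transforms an instance $(G;k)$ of Strongly Chordal Completion into an equivalent instance $(G';k')$ with $|V(G')|=\mathcal O(k^4)$ and $k'\le k$.*

**Theorem 2.** *The same holds for Chordal Bipartite Completion.*

We follow the scheme that Philip, Rajan, Saurabh and Tale [12] used for Subset Feedback Vertex Set in split graphs. They view their problem as an implicit 3-Hitting Set instance and compute a greedy approximate solution. They also examine the bipartite graph formed by the triples through a single element. A large matching in this graph forces the element, and otherwise the structure of the input yields an irrelevant edge.

Our triples consist of two vertices and a non-edge. Where [12] uses the Expansion Lemma to exploit a small matching, we use the vertex cover given by Kőnig's theorem. The rule that forces edges also has a counterpart in [9, 11].

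Hitting our triples is necessary but not sufficient, so we need a new argument to find an irrelevant vertex. It comes from the following result, whose terms are defined in Section 2.

**Theorem 3.** *Let $u$ be a vertex of a bigraph $\Gamma$, and let $\Delta$ be a completion of $\Gamma-u$. Suppose that for every hole $Z$ of $\Gamma$ through $u$, the two neighbours of $u$ on $Z$ have a common $\Delta$-neighbour in $V(Z)\setminus\{u\}$. Then $\Gamma$ has a completion all of whose fill edges are fill edges of $\Delta$.*

The hypothesis concerns only holes of the input. Putting $u$ back into $\Delta$ may create other holes, and the theorem says that these can be removed by *discarding* fill edges. For chordal completion, the analogous statement about a vertex on no chordless cycle follows from [9].

**Organization of the rest of the paper:** Section 2 contains definitions and preliminary lemmas. We prove Theorem 3 in Section 3 and derive both kernels in Section 4. Section 5 lists some open questions.

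## 2 Preliminaries

### 2.1 Graphs

Graphs are finite and simple. We write $N_G(v)$ and $N_G[v]$ for the open and closed neighbourhoods of $v$. For a vertex set $D$, the set $N_G(D)$ consists of the vertices outside $D$ with a neighbour in $D$. We write $H\subseteq H'$ if $H$ is a subgraph of $H'$.

A *bigraph* is a bipartite graph with a fixed bipartition into *rows* and *columns*. A *non-edge* of a bigraph is a non-adjacent pair consisting of a row and a column. The *trace* of a column $c$ on a set $Y$ of rows is $N(c)\cap Y$. A *chain* is a family of sets that are pairwise comparable under inclusion.

A bigraph without holes is *chordal bipartite*. A *completion* of a bigraph $\Gamma$ is a chordal bipartite graph obtained by adding non-edges of $\Gamma$, which are then called *fill edges*. A completion *touches* the ends of its fill edges. It is *minimal* if it properly contains no other completion. We use the same terms for strongly chordal completions of a graph. Both classes are closed under deleting vertices.

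### 2.2 Chordal Bipartite Graphs

**Fact 1** ([1, 8, 10]). *The rows and the columns of a chordal bipartite graph can be ordered so that, whenever $r<r'$, $c<c'$ and $rc,rc',r'c$ are edges, $r'c'$ is also an edge.*

**Fact 2** ([7]). *If $\Delta_1\subsetneq\Delta_2$ are chordal bipartite graphs on the same vertex set, then $\Delta_2-e$ is chordal bipartite for some $e\in E(\Delta_2)\setminus E(\Delta_1)$.*

The next three properties are standard. They also hold with rows and columns exchanged.

**Lemma 1.** *Let $\Delta$ be chordal bipartite.*

1. *If a column is adjacent to both ends of an induced path and does not lie on it, then it is adjacent to every row of the path.*
2. *Let $Y$ be a set of rows and $D$ a non-empty set of columns. If any two rows of $Y$, equal or not, have a common neighbour in $D$, then some column of $D$ is adjacent to all of $Y$.*
3. *Adding a column whose neighbourhood is an intersection of neighbourhoods of existing columns creates no hole. The empty intersection is the set of all rows.*

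*Proof.* (1) Otherwise two successive neighbours of the column on the path are at distance at least four along it, which gives a hole.

(2) A minimal subset $Y'\subseteq Y$ without a common neighbour in $D$ has at least three rows $y_1,y_2,y_3$. Let $z_i\in D$ be adjacent to all of $Y'\setminus\{y_i\}$. Then $y_1z_3y_2z_1y_3z_2$ is a hole.

(3) Suppose the new column $w$ is on a hole, and let $P$ be the rest of this hole. Each column used in the intersection is adjacent to both ends of $P$, and so does not lie on $P$. By (1) it is adjacent to all rows of $P$. The same then holds for $w$, a contradiction. ∎

**Lemma 2.** *Suppose $\Gamma$ has a completion with at most $2k$ fill edges, and let $Y$ be a set of rows. The traces on $Y$ of the columns of $\Gamma$ can be covered by $|Y|+2k+1$ chains. At most $(|Y|+1)^2+2k$ of these traces are distinct.*

*Proof.* Apply Fact 1 to the subgraph of the completion induced by $Y$ and all columns. Columns with the same first neighbour have comparable traces. So the traces of the untouched columns, including the empty trace, are covered by $|Y|+1$ chains. Each chain has at most $|Y|+1$ distinct members. At most $2k$ columns are touched. ∎

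### 2.3 Strongly Chordal Graphs

For a graph $G$, the bigraph $B(G)$ has a row $v_r$ and a column $v_c$ for each $v\in V(G)$. The pair $v_rw_c$ is an edge if and only if $w\in N_G[v]$.

**Fact 3** ([6]). *A graph $G$ is strongly chordal if and only if $B(G)$ is chordal bipartite.*

A completion of $B(G)$ need not be symmetric. The next lemma allows us to work with asymmetric completions anyway.

**Lemma 3.** *If $H$ is a minimal strongly chordal completion of $G$, then $B(H)$ is a minimal completion of $B(G)$.*

*Proof.* Suppose not. By Fact 2, $H$ has a fill edge $xy$ such that $B(H)-e$ is chordal bipartite for $e=x_ry_c$. By symmetry so is $B(H)-e'$ for $e'=y_rx_c$. As $H$ is minimal, $B(H-xy)=B(H)-e-e'$ has a hole $Q$.

In $B(H)-e$ the only possible chord of $Q$ is $e'$. So $e'$ is a chord, and it splits $Q$ into two cycles of length four. Thus $Q$ has length six. Likewise $e$ is a chord of $Q$.

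Let $s_rt_c$ be the third diagonal of $Q$. It is a non-edge of $B(H)$. Hence $s$ and $t$ are distinct, non-adjacent common neighbours of $x$ and $y$ in $H$. But then $x_r\,s_c\,s_r\,y_c\,t_r\,t_c$ is a hole of $B(H)-e$, a contradiction. ∎

### 2.4 Kernelization

Two instances are *equivalent* if both are YES instances or both are NO instances. A *kernel* is a polynomial-time algorithm that outputs an equivalent instance of the same problem, of size bounded by a function of the parameter. A reduction rule is *safe* if its output is equivalent to its input. "Output YES" and "output NO" mean that we stop and return a fixed instance with that answer and with parameter zero. See [5] for background.

## 3 Extending a Completion by One Vertex

In this section we prove Theorem 3. We may assume that $u$ is a column. Put $N=N_\Gamma(u)$.

We arrange the other columns in a rooted tree so that their traces on $N$ shrink as we move away from the root. We then keep only those edges of $\Delta$ that respect this tree. The construction relies on the following claim.

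**Claim 1.** *Let $D\subseteq V(\Gamma)\setminus N_\Gamma[u]$ be connected in $\Gamma$ and contain a column. Then some column of $D$ is adjacent in $\Delta$ to all of $N_\Gamma(D)\cap N$.*

*Proof.* Take distinct $a,d\in N_\Gamma(D)\cap N$, and a shortest $a$–$d$ path of $\Gamma$ with interior in $D$. Either this path has length two or it forms a hole with $u$. In both cases $a$ and $d$ have a common $\Delta$-neighbour in $D$. Each single row of $N_\Gamma(D)\cap N$ also has a neighbour in $D$. Now apply Lemma 1(2). ∎

**The tree.** Each node $\alpha$ has a vertex set $D_\alpha$ and a set of rows $N_\alpha\subseteq N$. These determine
$$C_\alpha=\{z\in D_\alpha : z\text{ is a column and }N_\alpha\subseteq N_\Delta(z)\}.$$

At the root, $D_\alpha=V(\Gamma)\setminus N_\Gamma[u]$ and $N_\alpha=N$. A node $\alpha$ has one child $\beta$ for each component of $\Gamma[D_\alpha\setminus C_\alpha]$ that contains a column. We let $D_\beta$ be the vertex set of this component, take a column $z_\beta\in D_\beta$ given by Claim 1, and put
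$$N_\beta=N_\alpha\cap N_\Delta(z_\beta).$$

Since $z_\beta\in C_\beta$, the construction terminates. The sets $C_\alpha$ partition the columns other than $u$. Two sets $D_\alpha,D_\beta$ intersect only if one node is an ancestor of the other or the nodes are equal. By induction from the root, $N_\Gamma(D_\alpha)\cap N\subseteq N_\alpha$ for every $\alpha$.

**The new graph.** Define a bigraph $\Delta'$ on $V(\Gamma)$ by
$$N_{\Delta'}(u)=N,\qquad N_{\Delta'}(z)=N_\alpha\cup\bigl(N_\Delta(z)\cap D_\alpha\bigr)\quad\text{for }z\in C_\alpha .$$

By the definition of $C_\alpha$ we have $\Delta'-u\subseteq\Delta$. We also have $\Gamma\subseteq\Delta'$. Indeed, let $z\in C_\alpha$. Its $\Gamma$-neighbours in $N$ lie in $N_\alpha$. Any other $\Gamma$-neighbour is a row, so it is never removed, and it stays in the same component as $z$ all the way down to $D_\alpha$.

It remains to show that $\Delta'$ has no hole. For a node $\beta$, let $C_{<\beta}$ be the union of the sets $C_\alpha$ over the proper ancestors $\alpha$ of $\beta$. The sets $D_\alpha$ and $N_\alpha$ shrink along every path from the root, so the definition of $\Delta'$ gives the following.

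- **(a)** $N_{\Delta'}(D_\beta)\subseteq N_\beta\cup C_{<\beta}$.
- **(b)** In $\Delta'$, every column of $C_\beta\cup C_{<\beta}$ is adjacent to all of $N_\beta$.
- **(c)** $\Delta$ and $\Delta'$ have the same edges between the columns of $C_\beta\cup C_{<\beta}$ and the rows of $D_\beta$.

**Claim 2.** *The graph $\Delta'$ has no hole.*

*Proof.* Suppose $Q$ is a hole. In $\Delta'$, the trace on $N$ of every column is an intersection of traces on $N$ of columns of $\Delta$. By Lemma 1(3), applied repeatedly, the rows of $Q$ cannot all lie in $N$.

We may therefore choose a deepest node $\beta$ such that some column $z\in C_\beta$ lies on $Q$ and has a neighbour on $Q$ outside $N$. This neighbour is in $D_\beta$. Let $P$ be the component of $Q[V(Q)\cap D_\beta]$ that contains $z$.

Then $P$ has at least two vertices, so each column of $P$ has a neighbour on $Q$ outside $N$. Each such column belongs to $C_\gamma$ for a node $\gamma$ in the subtree of $\beta$. By the choice of $\beta$, all columns of $P$ lie in $C_\beta$.

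If $P=Q$, then $Q$ is a hole of $\Delta$ by (c), which is impossible. So $P$ is a path $p_1\dots p_t$ with $t\ge2$. Let $x$ and $y$ be the neighbours on $Q$, outside $P$, of $p_1$ and $p_t$ respectively. By (a), both lie in $N_\beta\cup C_{<\beta}$.

*Case 1: one of them, say $x$, lies in $N_\beta$.* Then $p_1$ is a column. If $t\ge3$, then $x$ is adjacent to the column $p_3$ by (b). If $t=2$, then $y$ is a column of $C_{<\beta}$, and $x$ is adjacent to $y$ by (b). In both cases $V(Q)$ contains a cycle of length four, a contradiction.

*Case 2: both lie in $C_{<\beta}$.* Then $\beta$ has a parent $\alpha$. If $x=y$, then $Q$ is a hole of $\Delta$ by (c). So $x\ne y$, and by (c) the path $xPy$ is induced in $\Delta$. Every row of $N_\alpha$ is adjacent in $\Delta$ to both $x$ and $y$. By Lemma 1(1) it is also adjacent in $\Delta$ to $z$. Hence $z\in C_\alpha$, which contradicts $z\in D_\beta$. ∎

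Thus $\Delta'$ is a completion of $\Gamma$ that does not touch $u$, and its fill edges are fill edges of $\Delta$. This proves Theorem 3. ∎

## 4 Kernel Bounds for the Two Completion Problems

In this section we prove Theorems 1 and 2. We first find a set $W$ of $\mathcal O(k^2)$ vertices that meets every edge of every hole. We then mark $\mathcal O(k^4)$ further vertices, and use Theorem 3 to show that any remaining vertex can be deleted.

Given $(G;k)$, put $\Gamma=B(G)$ for Strongly Chordal Completion and $\Gamma=G$ for Chordal Bipartite Completion. Each non-edge of $\Gamma$ corresponds to a non-edge of $G$. A solution with at most $k$ edges gives a completion of $\Gamma$ with at most $2k$ fill edges. This completion touches at most $2k$ rows and at most $2k$ columns. Unless stated otherwise, adjacency refers to $\Gamma$.

At every step we apply the first applicable rule, and then recompute all auxiliary sets.

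**Reduction Rule 1.** *If $\Gamma$ has no hole, output YES. Otherwise, if $k=0$, output NO.*

This rule is clearly safe. From now on $k\ge1$.

#### Covering the Edges of All Holes

An edge $xy$ *guards* a non-edge $ab$ if $a,x,y,b$ are consecutive vertices of some hole. Every edge of a hole guards a non-edge. We can test this relation in polynomial time: $axyb$ must be an induced path, and $a,b$ must be joined by a path whose interior avoids $N[x]\cup N[y]$.

The triples $\{ab,x,y\}$ form our implicit 3-Hitting Set instance.

**Lemma 4.** *If $xy$ guards $ab$, then every completion of $\Gamma$ contains $ab$ or touches one of $x,y$.*

*Proof.* Suppose a completion $\Delta$ does neither, and let $Z$ be a hole in which $a,x,y,b$ are consecutive. A shortest $a$–$b$ path in $\Delta[V(Z)\setminus\{x,y\}]$ has length at least three. Together with $x$ and $y$ it forms a hole of $\Delta$. ∎

A *packing* is a set of pairs $(e,p)$, each with $e$ guarding $p$, in which the edges $e$ are pairwise disjoint and the non-edges $p$ are pairwise distinct. We compute a maximal packing greedily.

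**Reduction Rule 2.** *If this packing has more than $6k$ members, output NO.*

Let $\mathcal P$ be the set of non-edges in the packing. Let $A$ consist of the ends of all its edges and non-edges. If Rule 2 does not apply, then $|\mathcal P|\le6k$, and $A$ has at most $12k$ rows and at most $12k$ columns.

For a non-edge $p$, let $L(p)$ be the bipartite graph formed by the edges of $\Gamma-A$ that guard $p$. Since the packing is maximal, $L(p)$ is empty unless $p\in\mathcal P$.

**Reduction Rule 3.** *If some $L(p)$ has a matching of size $4k+1$, add the edge corresponding to $p$ to $G$ and decrease $k$ by one.*

**Lemma 5.** *Reduction Rules 2 and 3 are safe.*

*Proof.* Consider the completion of $\Gamma$ given by a solution with at most $k$ edges. It has at most $2k$ fill edges and touches at most $4k$ vertices. By Lemma 4, a packing then has at most $6k$ members.

In Rule 3, some edge of the matching has two untouched ends, so the completion contains $p$. Thus every solution with at most $k$ edges contains the added edge. ∎

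Suppose that these rules do not apply. By Kőnig's theorem we can compute a vertex cover $K(p)$ of $L(p)$ with $|K(p)|\le4k$. We take $K(p)=\emptyset$ for $p\notin\mathcal P$. Put
$$W=A\cup\bigcup_{p\in\mathcal P}K(p),\qquad\text{so that}\qquad |W|\le24k+24k^2 .$$

For a non-edge $p$, let $R(p)$ be the set of rows in $A\cup K(p)$. For a row $a\in A$, let $R(a)$ consist of the rows of $A$ and of all the sets $R(p)$ for which $a$ is an end of $p$. Then
$$|R(p)|\le16k,\qquad \sum_{\text{rows }a\in A}|R(a)|\le(12k)^2+6k\cdot4k=168k^2. \tag{1}$$

The definitions immediately give the following.

**Observation 1.** *If $x,y\notin A$ and $xy$ guards $p$, then $p\in\mathcal P$, both ends of $p$ lie in $A$, and one of $x,y$ lies in $K(p)$. In particular, every edge of a hole has an end in $W$.*

**Lemma 6.** *Let $az$ be a non-edge, where $a$ is a row. The traces on $N(z)\setminus R(az)$ of the columns in $N(a)\setminus W$ form a chain.*

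*Proof.* Otherwise there are columns $u,u'\in N(a)\setminus W$ and rows $v,v'\in N(z)\setminus R(az)$ such that $uv,u'v'$ are edges and $uv',u'v$ are not. Then $a\,u\,v\,z\,v'\,u'$ is a hole, so $uv$ guards $az$. Neither $u$ nor $v$ lies in $A\cup K(az)$. This contradicts Observation 1. ∎

#### Marking Vertices Outside the Cover

Fix a linear order of the columns. Let $\mathcal C$ be a set of columns and $Y$ a set of rows. For $u,u'\in\mathcal C$, call $u'$ a *predecessor* of $u$ if its trace on $Y$ is a proper subset of the trace of $u$, or if the traces are equal and $u'$ comes earlier in the order.

The procedure $\operatorname{mark}(\mathcal C,Y)$ marks every column of $\mathcal C$ that has at most $2k$ predecessors. If $t$ chains cover the traces, it marks at most $(2k+1)t$ columns.

For distinct rows $a,d$, let $\mathcal C(a,d)$ be the set of their common neighbours outside $W$. We make the following calls.

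- **(M1)** For each pair of distinct rows $a,d\in A$, call $\operatorname{mark}\bigl(\mathcal C(a,d),\,R(a)\cup R(d)\bigr)$.
- **(M2)** For each ordered pair of distinct rows $a,d\in A$ and each column $z\in A$ not adjacent to $a$, call $\operatorname{mark}\bigl(\mathcal C(a,d),\,N(z)\setminus R(az)\bigr)$.
- **(M3)** For each $az\in\mathcal P$, where $a$ is the row, divide $N(a)\setminus W$ into classes by the trace on $R(az)$. For each class $\mathcal C$, call $\operatorname{mark}\bigl(\mathcal C,\,N(z)\setminus R(az)\bigr)$.

**Lemma 7.** *If $(G;k)$ is a YES instance, then at most $17118\,k^4$ columns are marked.*

*Proof.* We use $2k+1\le3k$. There are at most $72k^2$ calls in (M1). By Lemma 2 and (1), together they mark at most
$$3k\sum_{\{a,d\}}\bigl(|R(a)|+|R(d)|+3k\bigr)\le3k\bigl(12k\cdot168k^2+72k^2\cdot3k\bigr)=6696\,k^4$$
columns.

By Lemma 6, each call in (M2) or (M3) marks at most $3k$ columns. So (M2) marks at most $(12k)^3\cdot3k=5184\,k^4$ columns. By Lemma 2, each member of $\mathcal P$ gives at most $(16k+1)^2+2k\le291k^2$ classes. So (M3) marks at most $6k\cdot291k^2\cdot3k=5238\,k^4$ columns. ∎

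Let $Z$ be a hole through a column $u$. A *substitute* for $u$ in $Z$ is a column outside $Z$ whose neighbours on $Z$ are exactly the two neighbours of $u$ on $Z$.

**Lemma 8.** *If $u\notin W$ is an unmarked column, then $u$ has at least $2k+1$ substitutes in every hole through it.*

*Proof.* Write the hole as
$$Z=u\,v_0\,z_1\,v_1\cdots v_{m-1}\,z_m\,v_m,\qquad m\ge2 .$$
Put $a=v_0$ and $d=v_m$, and call $v_1,\dots,v_{m-1}$ the *inner* rows.

Consider a column $u'\in\mathcal C(a,d)\setminus\{u\}$. It is not on $Z$. Suppose it is not adjacent to some inner row $v_i$. Let $g<i<h$ be the closest indices to $i$ for which $v_g$ and $v_h$ are adjacent to $u'$. We call $(g,h)$ the *gap* of $u'$ at $i$. The column $u'$ is a substitute exactly when this gap is $(0,m)$.

The cycle $u'v_gz_{g+1}\cdots z_hv_h$ is a hole, in which $u'v_h$ guards $v_gz_h$. Observation 1 therefore gives the first implication below, and the second is symmetric:
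$$v_h\notin A\ \Rightarrow\ v_g\in A\text{ and }v_h\in R(v_g),\qquad v_g\notin A\ \Rightarrow\ v_h\in A\text{ and }v_g\in R(v_h). \tag{2}$$

In each of three cases we find a call of $\operatorname{mark}$ that involves $u$ and in which every predecessor $u'$ of $u$ is a substitute. This suffices, because $u$ is unmarked and so has at least $2k+1$ predecessors in that call.

*Case 1: $a$ and $d$ are not both in $A$.* Reversing $Z$ if necessary, assume $d\notin A$. The edge $ud$ guards $p=az_m$. By Observation 1, $p\in\mathcal P$ and $d\in R(p)$. Use the call in (M3) for $p$ and the class of $u$.

A predecessor $u'$ has the same trace as $u$ on $R(p)$. So it is adjacent to $a$ and $d$, and to no inner row in $A$. The row $v_{m-1}$ lies in $R(p)$ or in $N(z_m)\setminus R(p)$. In both cases it is not adjacent to $u'$, since it is not adjacent to $u$.

The gap at $m-1$ thus has $h=m$. Since $d\notin A$, (2) gives $v_g\in A$, and hence $g=0$.

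*Case 2: $a,d\in A$, and some inner row $v_i$ lies in $R(a)\cup R(d)$.* Use the call in (M1) for $a,d$. A predecessor $u'$ is adjacent to no inner row in $R(a)\cup R(d)$, and in particular to none in $A$.

Consider its gap at $i$. If $h<m$, then $v_h\notin A$. By (2) we get $v_g\in A$, so $g=0$ and $v_h\in R(a)$. This is a contradiction. Hence $h=m$, and symmetrically $g=0$.

*Case 3: $a,d\in A$, and no inner row lies in $R(a)\cup R(d)$.* In particular $v_1\notin A$. If $z_1\in A$, put $p=dz_1$. Otherwise the edge $z_1v_1$ guards $az_2$, so $z_2\in A$ by Observation 1, and we put $p=az_2$.

In both cases $p$ is a non-edge with both ends in $A$, its column is adjacent to $v_1$, and $v_1\notin R(p)$. Use the call in (M2) for $p$ and the rows $a,d$. A predecessor $u'$ is not adjacent to $v_1$, so its gap at $1$ has $g=0$.

If $h<m$, then $v_h\notin A$, and (2) gives $v_h\in R(a)$. This contradicts the assumption of the case. Hence $h=m$. ∎

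#### Deleting an Irrelevant Vertex

For Strongly Chordal Completion, call $u\in V(G)$ *spare* if $u_r,u_c\notin W$ and $u_c$ is unmarked.

For Chordal Bipartite Completion, repeat the marking with rows and columns exchanged. Call a vertex *spare* if it is unmarked and lies outside $W$.

**Reduction Rule 4.** *If $G$ has a spare vertex $u$, delete $u$. The new instance is $(G-u;k)$.*

**Lemma 9.** *Reduction Rule 4 is safe.*

*Proof.* A solution for $G$ restricts to a solution for $G-u$. For the converse, let $H$ be a completion of $G-u$, of the relevant kind, with at most $k$ fill edges.

*Chordal Bipartite Completion.* By symmetry assume that $u$ is a column. Let $Z$ be a hole of $G$ through $u$, and let $a,d$ be the neighbours of $u$ on $Z$. By Lemma 8 there is a substitute $u'$ that $H$ does not touch.

A shortest $a$–$d$ path in $H[V(Z)\setminus\{u\}]$ forms an induced cycle of $H$ together with $u'$. So this path has length two. The hypothesis of Theorem 3 therefore holds, and $G$ has a completion with at most $k$ fill edges.

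*Strongly Chordal Completion.* Add $u$ to $H$ and make it adjacent to every other vertex. By Fact 3 the result is strongly chordal, because a vertex adjacent to the whole opposite side of a bigraph lies on no hole. This graph contains a minimal strongly chordal completion $H_1$ of $G$. Since $H_1-u\subseteq H$, it suffices to prove that $H_1$ does not touch $u$.

Let $Z$ be a hole of $B(G)$ through $u_c$. It does not contain $u_r$, since otherwise $u_ru_c$ would be an edge of a hole with no end in $W$. So the path $Z-u_c$ lies in $B(G-u)$.

The completion $B(H_1-u)$ of $B(G-u)$ touches at most $2k$ columns. By Lemma 8 it leaves some substitute for $u_c$ in $Z$ untouched. As above, the two neighbours of $u_c$ on $Z$ then have a common neighbour in $B(H_1)$ that lies on $Z-u_c$.

Now apply Theorem 3 to $\Gamma=B(G)$, the vertex $u_c$, and $\Delta=B(H_1)-u_c$. We obtain a completion $\Delta'\subseteq B(H_1)$ of $B(G)$ that does not touch $u_c$. By Lemma 3, $\Delta'=B(H_1)$. Hence $H_1$ does not touch $u$. ∎

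We can now prove the two main theorems.

*Proof of Theorems 1 and 2.* Apply Reduction Rules 1–4 until the algorithm stops or no rule applies. Each application takes polynomial time, and it stops the algorithm, decreases $k$, or deletes a vertex. So the whole process takes polynomial time. By Lemmas 5 and 9 it preserves the answer.

Suppose that no rule applies to the resulting instance $(G';k')$. Then $1\le k'\le k$ and no vertex is spare. If this is a YES instance, then Lemma 7, applied to each side if necessary, gives
$$|V(G')|\le|W|+2\cdot17118\,k'^4\le35000\,k'^4 .$$
We output NO if $G'$ has more than $35000\,k'^4$ vertices, and output $(G';k')$ otherwise. ∎

## 5 Conclusion

We gave kernels with $\mathcal O(k^4)$ vertices for Strongly Chordal Completion and Chordal Bipartite Completion. All three completion problems of Kaplan, Shamir and Tarjan are therefore known to have polynomial kernels.

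We have no matching lower bound. Since $\mathcal O(k^2)$ vertices already meet every edge of every hole, it is natural to ask whether the kernels can be made quadratic. For Minimum Fill-In, the ideas behind the kernel also give a solution with $\mathcal O(\mathrm{opt}^2)$ edges in polynomial time [11]. Our deletion rule preserves only solutions with at most $k$ edges, so it does not directly give such a result. Can a strongly chordal completion with $\mathrm{opt}^{\mathcal O(1)}$ fill edges be found in polynomial time?
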